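\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\newtheorem{corollary}[mytheorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
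\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\title[The exact range of Pontryagin duality]{The exact range of Pontryagin duality\\ for Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to pseudo-isomorphism, all pairs $(\fa,\fb)$ of finitely generated Iwasawa modules which are the limits of a pseudo-controlled system of mutually dual finite groups with an action of $\ZZ_p^d$. In the torsion case, the functional equation $\fa^\sharp\sim\fb$ of Lai, Longhi, Tan and Trihan holds without their additional hypotheses, except for the multiplicities of the summands $\La/(f)$ with $f$ simple. For every $d\geq2$ these multiplicities can differ.

For an abelian variety with arbitrary reduction we give an optimal bound for the failure of the functional equation for the torsion of the dual Selmer group. For potentially ordinary reduction we show that the Cassels--Tate system is always pseudo-controlled.
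\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a group $\Gamma\simeq\ZZ_p^d$ with $d\geq1$. Put $\Gamma^{(n)}=\Gamma^{p^n}$, $\Gamma_n=\Gamma/\Gamma^{(n)}$ and $\La=\ZZ_p[[\Gamma]]$. We write $\sharp$ for the involution of $\La$ induced by $\gamma\mapsto\gamma^{-1}$ and for the corresponding twist of modules, $\sim$ for pseudo-isomorphism, and $\chi$ for the characteristic ideal. A \emph{simple element} is one of the form
$$f_{\gamma,\zeta}=\prod_{\sigma\in\Gal(\QQ_p(\zeta)/\QQ_p)}(\gamma-\sigma(\zeta)),\qquad \gamma\in\Gamma-\Gamma^p,\quad\zeta\in\boldsymbol\mu_{p^\infty}.$$
It generates a height one prime which is fixed by $\sharp$ and does not contain $p$. We call such primes simple too.

The following notions come from \cite{LLTT}. Consider a collection $\fA=\{\fa_n,\fb_n,\langle\,,\rangle_n,\fr_m^n,\fk_m^n\}_{n\geq m\geq0}$ such that:
\begin{enumerate}
\item[($\Gamma$-1)] $\fa_n$ and $\fb_n$ are finite $\ZZ_p[\Gamma_n]$-modules;
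\item[($\Gamma$-2)] each of $\{\fa_n\}$, $\{\fb_n\}$ is an inductive system of $\La$-modules under the maps $\fr_m^n$ and a projective system under the maps $\fk_m^n$;
\item[($\Gamma$-3)] $\fr_m^n\fk_m^n$ is the norm of $\Gamma^{(m)}/\Gamma^{(n)}$, and $\fk_m^n\fr_m^n=p^{d(n-m)}$;
\item[($\Gamma$-4)] the pairings $\langle\,,\rangle_n\colon\fa_n\times\fb_n\to\QQ_p/\ZZ_p$ are perfect and $\Gamma$-invariant, and $\fr_m^n$ on either side is adjoint to $\fk_m^n$ on the other.
\end{enumerate}
Put $\fa=\varprojlim\fa_n$, $\fb=\varprojlim\fb_n$ and $\fa^0\times\fb^0=\varprojlim_m\bigcup_n\Ker(\fr_m^n)$. We call $\fA$ a \emph{system} if $\fa$ and $\fb$ are finitely generated over $\La$, and a \emph{$\Gamma$-system} if they are also torsion. It is \emph{pseudo-controlled} if $\fa^0\times\fb^0$ is pseudo-null, and \emph{strongly controlled} if all $\fr_m^n$ are injective. A \emph{complete} system has groups $\fa_U,\fb_U$ for all open subgroups $U\subset\Gamma$, subject to the same axioms.

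Lai, Longhi, Tan and Trihan \cite[Theorem 1]{LLTT} proved $\fa^\sharp\sim\fb$ for a pseudo-controlled $\Gamma$-system in three cases. In the first, $\chi(\fb)$ has no simple factor. In the second, $\fA$ is pseudo-isomorphic to a pseudo-controlled $\Gamma$-system which is \emph{twistable}, meaning that $p^{n+c}\fa_n=0$ for some constant $c$. In the third, $\fA$ is part of a \textbf{T}-system (see \S\ref{su:simple}). We find exactly what is true when none of these is assumed, and we allow $\fa$ and $\fb$ to have any rank.

For a finitely generated $\La$-module $M$, a height one prime $\fp$ and $j\geq1$, let $\nu_j(M,\fp)$ be the number of summands $\La_\fp/\fp^m\La_\fp$ with $m\geq j$ in a cyclic decomposition of the torsion of $M_\fp$. Call $(\fp,j)$ \emph{exceptional} if $d\geq2$, $\fp$ is simple and $j=1$. We say that a pair $(M,N)$ of finitely generated modules is \emph{admissible} if
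\begin{enumerate}
\item[({\bf A})] for every height one prime $\fp$, we have $M_\fp=0$ if and only if $N_\fp=0$;
\item[({\bf B})] for every $(\fp,j)$ which is not exceptional,
$$-\rank M\;\leq\;\nu_j(M,\fp)-\nu_j(N,\fp)\;\leq\;\rank N.$$
\end{enumerate}
Our main result is proved in \S\ref{su:proof}.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For every system, the pair $((\fa/\fa^0)^\sharp,\fb/\fb^0)$ is admissible. In particular $(\fa^\sharp,\fb)$ is admissible if the system is pseudo-controlled.
\item For every admissible pair $(M,N)$ there is a strongly controlled complete system with surjective pseudo-isomorphisms $M\to\fa^\sharp$ and $N\to\fb$.
\end{enumerate}
\end{theorem}

For torsion modules the inequalities in ({\bf B}) are equalities. Hence \emph{every} pseudo-controlled $\Gamma$-system satisfies
$$F\cdot\fa^\sharp\sim F\cdot\fb,$$
where $F$ is the product of the distinct simple factors of $\chi(\fb)$, which are also those of $\chi(\fa)$. By (2), nothing more is true when $d\geq2$. The next result, proved in \S\ref{su:simple}, determines which bounds on the exponent of $\fa_n$ force the full functional equation.

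\begin{theorem}\label{t:growth}
Let $d\geq2$ and let $h(n)$ be a sequence of non-negative integers. If $\liminf h(n)<\infty$, then $\fa^\sharp\sim\fb$ for every pseudo-controlled $\Gamma$-system with $p^{n+h(n)}\fa_n=0$ for all $n$. Otherwise there is a strongly controlled complete $\Gamma$-system with $p^{n+h(n)}\fa_n=0$ for all $n$ and
$$\fa\simeq(\La/(\gamma-1))^2,\qquad\fb\simeq\La/(\gamma-1),\qquad\gamma\in\Gamma-\Gamma^p.$$
\end{theorem}

In \S\ref{s:ct} we take $\Gamma=\Gal(L/K)$, where $K$ is a global field and $L/K$ has finite ramification locus $S$ and layers $K_n$. Let $A/K$ be an abelian variety of dimension $g$ with dual $A^t$, and let $X_p(A/L)$ be the Pontryagin dual of $\Sel_{p^\infty}(A/L)$. We assume that $X_p(A/L)$ is finitely generated over $\La$. This is automatic if $K$ is a number field, or if $A$ is potentially ordinary on $S$ \cite[\S4.1]{LLTT}. Here ordinary means good ordinary or split multiplicative. Define
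$$\delta=\rank_\La X_p(A/L)-\rank_\La\varprojlim_nT_p\Sel_{p^\infty}(A/K_n),$$
the limit being taken under corestriction.

\begin{theorem}\label{t:selmer}
For all height one primes $\fp$ and all $j\geq1$,
$$\big|\nu_j(X_p(A/L)^\sharp,\fp)-\nu_j(X_p(A^t/L),\fp)\big|\leq\delta.$$
For every value of $\delta$ there are examples in which equality holds.
\end{theorem}

Over a number field, $\delta=\sum_{v\in S}[K_v:\QQ_p](g-r_v)$, where $r_v$ is the dimension of the largest quotient of $V_pA$ on which inertia at $v$ acts through a finite group (\S\ref{su:delta}). For instance, $\delta=1$ for a supersingular elliptic curve over $\QQ$. So the elementary divisors of its dual Selmer group at $\fp$ and at $\fp^\sharp$ interlace. If $A$ is potentially ordinary on $S$, then $\delta=0$, and Theorem \ref{t:selmer} contains \cite[Theorem 2]{LLTT}.

It is asked in \cite[\S4.5]{LLTT} whether the Cassels--Tate system of $A$ is pseudo-controlled. This is proved there when $X_p(A/L)$ is torsion and, in addition, $d=1$ or $A$ is good ordinary on $S$. We answer the question in \S\ref{su:pc}.

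\begin{theorem}\label{t:pc}
If $A$ is potentially ordinary on $S$, then its Cassels--Tate system is pseudo-controlled. Moreover $(e^t\fa)^\sharp\sim e\fb$ for every idempotent $e\in\ZZ_p\otimes\End(A/K)$.
\end{theorem}

The equality of characteristic ideals for $d=1$ goes back to Mazur and Wiles \cite{MW}. The case of Theorem \ref{t:main}(1) concerning torsion modules and non-simple primes is \cite[Corollary 3.3.4]{LLTT}; Ahmed and Lim \cite{AL} applied it to signed Selmer groups. Vauclair \cite{Vau} constructed a natural morphism comparing the two limits of any normic system. For Selmer groups of ordinary type over number fields, Greenberg's functional equation \cite{Gr89} was extended to the torsion submodule by Lee \cite{Lee} and by Hao and Lim \cite{HL} when $d=1$. Nekov\'a\v r \cite{Nek} developed the corresponding duality for Selmer complexes. The interest of Theorem \ref{t:selmer} lies in the case $\delta>0$.

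We take from \cite[\S3.2]{LLTT} the Fourier pairing with values in $\QQ_p[[\Gamma]]/\La$ and the use of Monsky's theorem. The additional step is to compute this module at each height one prime. At a simple prime it has an extra summand, which is infinite dimensional when $d\geq2$ and accounts for all the counterexamples among pseudo-controlled $\Gamma$-systems.

\section{Preparations}

\subsection{Iwasawa modules}
Throughout, $\fp=(f)$ is a height one prime and $\cQ$ is the fraction field of $\La$. We put
$$R=\La_\fp,\qquad k=R/fR,\qquad\cE=\cQ/R.$$
The field $k$ is infinite, because $\La/\fp$ has dimension $d$. For any $R$-module $Z$ set $\nu_j(Z)=\dim_k(f^{j-1}Z)[f]$, where $[f]$ denotes the kernel of $f$. This number is additive on direct sums and does not increase on passing to a submodule. It is $1$ for $\cE$ and $0$ for torsion-free modules, and $\nu_j(M_\fp)=\nu_j(M,\fp)$. If $Z$ is finitely generated, then
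\begin{equation}\label{e:hom}
\nu_j(\Hom_R(Z,\cE))=\nu_j(Z)+\rank Z.
\end{equation}
Two finitely generated torsion $\La$-modules are pseudo-isomorphic exactly when all their invariants $\nu_j(\cdot,\fp)$ agree. We shall often use that $\Hom_\La(M,\cdot)$ commutes with localization if $M$ is finitely generated.

\subsection{The module $\cP$}
Put $\La_n=\ZZ_p[\Gamma_n]$, $Q_n=\QQ_p[\Gamma_n]$ and
$$Q_\infty=\varprojlim Q_n=\prod_{[\omega]}\QQ_p(\omega),\qquad\cP=Q_\infty/\La=\varprojlim Q_n/\La_n.$$
The product runs over the Galois orbits of the characters $\omega$ of $\Gamma$ of finite order. We need the following result (\cite[Lemma 1.5 and Theorem 2.6]{Mon}).

\begin{mytheorem}[Monsky]\label{t:monsky}
For $0\neq\xi\in\La$, the set of $\omega$ with $\omega(\xi)=0$ is a finite union of sets $\{\omega\mid\omega(\gamma_i)=\zeta_i,\ 1\leq i\leq m\}$, where $m\geq1$ and the $\gamma_i$ are part of a basis of $\Gamma$. In particular, some product of simple elements vanishes at all these $\omega$.
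\end{mytheorem}

Write $Q_\infty=Q^0\times Q^1$, where $Q^0$ is the product of the factors with $\omega(f)=0$ if $\fp$ is simple, and $Q^0=0$ otherwise. Since $fQ^0=0$, the map $\La\to Q^1$ is injective.

\begin{lemma}\label{l:vs}
If $W$ is a $Q^1$-module, then $W_\fp$ is a vector space over $\cQ$.
\end{lemma}

\begin{proof}
Let $0\neq\xi\in\La$. There is $\eta\notin\fp$ vanishing at all zeros of $\xi$ which occur in $Q^1$. For non-simple $\fp$ this is Theorem \ref{t:monsky}. For simple $\fp$, write $\xi=f^m\eta$. Let $\xi^*\in Q^1$ be the inverse of $\xi$ in the components where $\xi\neq0$, and zero elsewhere. Then $\eta(1-\xi\xi^*)=0$, so $\xi$ is a unit in $Q^1_\fp$.
\end{proof}

Suppose $f=f_{\gamma,\zeta}$. Write $\Gamma=\gamma^{\ZZ_p}\times\Gamma'$ and $\cO=\ZZ_p[\zeta]$. Then
\begin{equation}\label{e:Q0}
\La/\fp=\cO[[\Gamma']]\;\subset\;\varprojlim\cO[1/p][\Gamma'_n]=Q^0.
\end{equation}
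Hence $Q^0_\fp$ is a $k$-vector space containing $k$, and we put $V=Q^0_\fp/k$. For non-simple $\fp$ we put $V=0$. In both cases there is a natural surjection
$$\tau\colon\cP_\fp\longrightarrow V.$$

\begin{proposition}\label{p:P}
The image of $Q^1_\fp$ in $\cP_\fp$ is $\Ker\tau$, and the torsion submodule of $\Ker\tau$ is isomorphic to $\cE$. The module $\cP_\fp$ is the direct sum of $\cE$, $V$ and a $\cQ$-vector space. If $\fp$ is simple, then $k\subset Q^0_\fp$ maps isomorphically onto $(\Ker\tau)[f]$.
\end{proposition}

\begin{proof}
If $\fp$ is not simple, then $\cP_\fp=Q^1_\fp/R$ and we apply Lemma \ref{l:vs}. If $\fp$ is simple, then $\Ker\tau=(k\times Q^1_\fp)/R$ with $R$ embedded diagonally. In this quotient $(\bar r,x)=(0,x-r)$ for $r\in R$. Therefore $\Ker\tau\simeq Q^1_\fp/fR$, and $k$ corresponds to the $f$-torsion $R/fR$. By Lemma \ref{l:vs}, this module is the sum of $\cQ/fR\simeq\cE$ and a $\cQ$-vector space. It is divisible, hence a direct summand of $\cP_\fp$.
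\end{proof}

\subsection{Elements with slowly growing denominators}

\begin{lemma}\label{l:indep}
Let $\cO=\ZZ_p[\zeta]$ and $G\simeq\ZZ_p^m$ with $m\geq1$. Let $h(n)\geq0$ be integers tending to infinity. For every $t\geq1$ there are $x_1,\dots,x_t\in\varprojlim\cO[1/p][G_n]$, linearly independent over $\cO[[G]]$, whose components at level $n$ lie in $p^{-h(n)}\cO[G_n]$.
\end{lemma}

\begin{proof}
Take a basis $\sigma_1,\dots,\sigma_m$ of $G$ and put $T_i=\sigma_i-1$. Choose $n_1<n_2<\cdots$ such that $h(n)\geq l$ for all $n>n_l$. Define
$$x_i=\sum_{l\geq1,\ l\equiv i\bmod t}p^{-l}\big(\sigma_1^{p^{n_l}}-1\big).$$
Only the terms with $n_l<n$ survive at level $n$. So $x_i$ is well defined and has the required denominators.

Suppose $\sum\lambda_ix_i=0$ is a non-trivial relation. After dividing by a power of $p$, we may fix $i$ with $\lambda_i\not\equiv0\pmod p$. For $l\equiv i\pmod t$, multiply the relation by $p^l$, project it to level $n_{l+1}$ and reduce modulo $p$. This gives
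$$\lambda_iT_1^{p^{n_l}}=0\quad\text{in}\quad(\cO/p)[[T_1,\dots,T_m]]/(T_1^q,\dots,T_m^q),\qquad q=p^{n_{l+1}}.$$
Thus all monomials of $\lambda_i\bmod p$ have degree at least $q-p^{n_l}\geq p^{n_l}$. Letting $l\to\infty$ gives a contradiction.
\end{proof}

\begin{corollary}\label{c:V}
The $\La$-module $\cP$ has infinite rank. If $\fp$ is simple and $d\geq2$, then $\dim_kV=\infty$. In all other cases $V=0$.
\end{corollary}

\begin{proof}
Apply the lemma to $\Gamma$, and to $\Gamma'$ in \eqref{e:Q0}. If $\fp$ is simple and $d=1$, then $Q^0=\QQ_p(\zeta)=k$.
\end{proof}

\section{Controlled systems and the algebraic functional equation}

\subsection{Systems and pairings}\label{su:pair}
For an open subgroup $U$ put $\cP_U=\QQ_p[\Gamma/U]/\ZZ_p[\Gamma/U]$, so that $\cP=\varprojlim\cP_U$. Let $\epsilon\colon\cP_U\to\QQ_p/\ZZ_p$ be the coefficient of the identity. For $U'\subset U$, let $\pi\colon\cP_{U'}\to\cP_U$ be the projection and $\Nm$ the norm of $U/U'$. For $x\in\cP_{U'}$ we have
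\begin{equation}\label{e:norm}
\epsilon(\Nm x)=\epsilon(\pi x),\qquad\Nm x=0\iff\pi x=0.
\end{equation}
Given a system, define
$$[a,b]_n=\sum_{\gamma\in\Gamma_n}\langle a,\gamma^{-1}b\rangle_n\,\gamma\in Q_n/\La_n\qquad(a\in\fa_n,\ b\in\fb_n).$$
The axioms give $\langle a,\Nm b\rangle_n=\langle\fk_m^na,\fk_m^nb\rangle_m$, and hence $\pi[a,b]_n=[\fk_m^na,\fk_m^nb]_m$. We obtain a $\La$-bilinear pairing
$$[\,,]\colon\fa^\sharp\times\fb\longrightarrow\cP.$$
This is the Fourier map of \cite[\S3.2]{LLTT}, where the next lemma is also proved.

\begin{lemma}\label{l:kernel}
The left and right kernels of $[\,,]$ are $(\fa^0)^\sharp$ and $\fb^0$.
\end{lemma}

\begin{proof}
The image of $\fb$ in $\fb_m$ is $\bigcap_n\fk_m^n(\fb_n)$. By ($\Gamma$-4), its annihilator in $\fa_m$ is $\bigcup_n\Ker\fr_m^n$. This gives the left kernel, and the right one is symmetric.
\end{proof}

\begin{lemma}\label{l:converse}
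Let $M,N$ be finitely generated and let $\beta\colon M\times N\to\cP$ be $\La$-bilinear, with left and right kernels $M^0,N^0$. There is a strongly controlled complete system with $\fa^\sharp=M/M^0$ and $\fb=N/N^0$. Any integer which kills the values of $\beta$ in $Q_n/\La_n$ kills $\fa_n$.
\end{lemma}

\begin{proof}
Let $\beta_U$ be the induced pairing into $\cP_U$. Let $M_U,N_U$ be the quotients of $M,N$ by its kernels. They are finitely generated over $\ZZ_p[\Gamma/U]$. They are killed by any integer killing the values of $\beta_U$, and such a power of $p$ exists. So they are finite. Put
$$\fa_U=M_U^\sharp,\qquad\fb_U=N_U,\qquad\langle\,,\rangle_U=\epsilon\circ\beta_U.$$
This pairing is $\Gamma$-invariant. It is perfect, because an element $x\in\cP_U$ with $\epsilon(\gamma x)=0$ for all $\gamma$ is zero.

For $U'\subset U$, let $\fk$ be the natural surjection and let $\fr$ be induced by $\Nm$. By the second relation in \eqref{e:norm}, $\fr$ is well defined and injective. By the first, it is adjoint to $\fk$. Norms are transitive, and clearly $\fr\fk=\Nm$ and $\fk\fr=[U:U']$. Finally, $M\to\varprojlim M_U$ has kernel $M^0$ and is surjective by compactness. The same applies to $N$.
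\end{proof}

\subsection{Proof of the classification}\label{su:proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}(1)}]
Put $M=(\fa/\fa^0)^\sharp$ and $N=\fb/\fb^0$. Lemma \ref{l:kernel} gives an embedding $M_\fp\hookrightarrow\Hom_R(N_\fp,\cP_\fp)$. So $N_\fp=0$ implies $M_\fp=0$. By Proposition \ref{p:P} and \eqref{e:hom},
$$\nu_j(M,\fp)\leq\nu_j(N,\fp)+\rank N+\nu_j(\Hom_R(N_\fp,V)).$$
Since $fV=0$, Corollary \ref{c:V} shows that the last term vanishes unless $(\fp,j)$ is exceptional. Now exchange $M$ and $N$.
\end{proof}

For the converse we first work at one prime.

\begin{lemma}\label{l:local}
If $(M,N)$ is admissible, there is an $R$-bilinear pairing $M_\fp\times N_\fp\to\cE\oplus V$ whose left and right kernels are torsion-free.
\end{lemma}

\begin{proof}
By ({\bf A}) we may assume that $M_\fp$ and $N_\fp$ are both non-zero. The module $Z=\Hom_R(N_\fp,\cE\oplus V)$ is a direct sum of copies of $\cE$ and of cyclic torsion modules. We have $\nu_j(M_\fp)\leq\nu_j(Z)$ for all $j$. Indeed, this follows from ({\bf B}) if $(\fp,j)$ is not exceptional, and otherwise $\nu_j(Z)=\infty$ by Corollary \ref{c:V}. Matching summands in order of decreasing length, we embed the torsion of $M_\fp$ in $Z$. Extending by zero on a free complement, we get a pairing $\beta_1$ with torsion-free left kernel. By symmetry there is a pairing $\beta_2$ with torsion-free right kernel.

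For $c\in R$, the pairing $\beta_1+c\beta_2$ induces $k$-linear maps
$$M_\fp[f]\to\Hom_R(N_\fp,\cE\oplus V)[f],\qquad N_\fp[f]\to\Hom_R(M_\fp,\cE\oplus V)[f].$$
Their matrices are affine functions of $\bar c\in k$. Some maximal minor of the first is a polynomial in $\bar c$ with non-zero constant term, by the choice of $\beta_1$. Some maximal minor of the second has non-zero coefficient in degree $\dim_kN_\fp[f]$, by the choice of $\beta_2$. As $k$ is infinite, we can choose $c$ so that both maps are injective.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}(2)}]
By Lemma \ref{l:converse}, it is enough to find $\beta\colon M\times N\to\cP$ with pseudo-null kernels. Let $\Sigma$ be the finite set of height one primes in the support of $M_{\rm tors}\oplus N_{\rm tors}$. For $\fp=(f)\in\Sigma$, Proposition \ref{p:P} lets us view the pairing of Lemma \ref{l:local} as a torsion element of $\Hom_\La(M\otimes N,\cP)_\fp$. Up to a unit of $R$, it therefore comes from a pairing $\beta^\fp\colon M\times N\to\cP$ killed by a power of $f$. The localization of $\beta^\fp$ at any other height one prime is zero.

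Let $r,s$ be the ranks of $M,N$. By ({\bf A}), both are zero or both are positive. In the first case put $\beta^0=0$. In the second, embed $M/M_{\rm tors}$ in $\La^r$ and $N/N_{\rm tors}$ in $\La^s$. Choose $rs$ linearly independent elements $x_{il}\in\cP$ by Corollary \ref{c:V}, and put $\beta^0(u,v)=\sum u_iv_lx_{il}$. This element is non-torsion when $u$ and $v$ are both non-torsion, and it is zero otherwise.

Take $\beta=\beta^0+\sum_{\fp\in\Sigma}\beta^\fp$. The values of the $\beta^\fp$ are torsion, so the left kernel $M^0$ of $\beta$ lies in $M_{\rm tors}$. Hence $M^0_\fp=0$ for $\fp\notin\Sigma$. For $\fp\in\Sigma$, the torsion module $M^0_\fp$ lies in the left kernel of the localization of $\beta^\fp$, and so it is zero too. The right kernel is treated in the same way.
\end{proof}

\subsection{The simple primes}\label{su:simple}
For a closed subgroup $H\simeq\ZZ_p$ of $\Gamma$, put $\cP(H)=\varprojlim_{U\supset H}\cP_U$. For a complete system define $\fa(H)$ and $\fb(H)$ in the same way. A \textbf{T}-system is a complete $\Gamma$-system such that, for every $H$, these two modules are finitely generated and torsion over the Iwasawa algebra of an open subgroup $\ZZ_p^{d-1}$ of $\Gamma/H$.

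\begin{proposition}\label{p:crit}
Let $\fA$ be a pseudo-controlled $\Gamma$-system. Let $\fp=(f_{\gamma,\zeta})$ with $\zeta$ of order $p^l$, and let $H=\gamma^{p^l\ZZ_p}$. Then $\fa^\sharp_\fp\simeq\fb_\fp$ in each of the following cases:
\begin{enumerate}
\item $\fA$ is part of a complete system with $\fa(H)_\fp=0$ or $\fb(H)_\fp=0$;
\item there is $c\geq0$ with $p^{n+c}\fa_n=0$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove $\tau[a,b]=0$ for all $a,b$. For then, by Proposition \ref{p:P} and Lemma \ref{l:kernel}, there is a non-degenerate pairing $\fa^\sharp_\fp\times\fb_\fp\to\cE$, and we conclude by \eqref{e:hom}.

All characters occurring in $Q^0$ are trivial on $H$, so $\tau$ factors through $\cP(H)_\fp$. For a complete system, the computation in \S\ref{su:pair} shows that the image of $[a,b]$ in $\cP(H)$ depends only on the images of $a$ and $b$ in $\fa(H)$ and $\fb(H)$. As $\fp^\sharp=\fp$, this settles (1).

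For (2), put $z=[a,b]$ and $w=\gamma^{p^l}-1\in\fp$. After multiplying $b$ by an element outside $\fp$, we may assume that $w^mz=0$ for some $m$. For $n\geq l+m$, the norm of $H\Gamma^{(n)}/\Gamma^{(n)}$ is represented by
$$\Nm=\sum_{i=0}^{p^{n-l}-1}(1+w)^i=\sum_{i\geq1}\binom{p^{n-l}}{i}w^{i-1}\;\in\;(p^{n-l-m},w^m).$$
Thus $p^{c+l+m}\Nm$ kills the image of $z$ in $Q_n/\La_n$ for infinitely many $n$. By \eqref{e:norm}, $p^{c+l+m}z$ vanishes in $\cP(H)$. Since $p\notin\fp$, we get $\tau z=0$.
\end{proof}

A \textbf{T}-system satisfies (1) at every simple prime, because $\fp\cap\ZZ_p[[\Gamma']]=0$ in \eqref{e:Q0}. So Theorem \ref{t:main} and Proposition \ref{p:crit} contain the three cases of \cite[Theorem 1]{LLTT}.

\begin{proof}[{\bf Proof of Theorem \ref{t:growth}}]
The first assertion follows from Theorem \ref{t:main}(1) and Proposition \ref{p:crit}(2). Suppose now that $h(n)\to\infty$, and take $f=\gamma-1$. Let $x_1,x_2\in Q^0$ be given by Lemma \ref{l:indep} for $G=\Gamma'$. The idempotent of $Q_\infty$ defining $Q^0$ has component $p^{-n}\sum_{0\leq i<p^n}\gamma^i$ at level $n$. Hence, as elements of $Q_\infty$, the $x_i$ have components in $p^{-n-h(n)}\La_n$. Consider
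$$\beta\colon(\La/\fp)^2\times\La/\fp\longrightarrow\cP,\qquad\beta((u_1,u_2),v)=v(u_1x_1+u_2x_2).$$
We have $Q^0\cap\La=0$, since $fQ^0=0$. Also $x_1,x_2$ are independent over $\La/\fp$. So both kernels of $\beta$ are zero, and Lemma \ref{l:converse} gives the required system.
\end{proof}

\section{Cassels--Tate systems of abelian varieties}\label{s:ct}

\subsection{The Selmer groups}
Write $\fs_n=\Sel_{p^\infty}(A/K_n)$ and $\fs_\infty=\varinjlim\fs_n$, using flat cohomology in characteristic $p$. The \emph{Cassels--Tate system} of $A$ consists of the groups $\fb_n=\fs_n/(\fs_n)_{div}$ and their analogues $\fa_n$ for $A^t$, together with restriction, corestriction and the Cassels--Tate pairing \cite[\S4.2]{LLTT}. We give $X_p(A/L)$ the contragredient action and abbreviate
$$X=X_p(A/L)^\sharp.$$
The pairing identifies $\fa^\sharp$ with the submodule of $X$ which kills all the groups $(\fs_n)_{div}$.

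Put $\cT_n=T_p\fs_n$ and $\cW_n=\QQ_p\otimes\cT_n$, so that $\cW_n/\cT_n=(\fs_n)_{div}$. Let $\cT,\cW,\cS$ be the limits of $\cT_n,\cW_n,\fs_n$ under corestriction. The $\cT_n$ are compact and corestriction is surjective on the $\cW_n$. We therefore have an exact sequence
\begin{equation}\label{e:seq}
0\longrightarrow\cT\longrightarrow\cW\longrightarrow\cS\longrightarrow\fb\longrightarrow0.
\end{equation}
Sending $s$ to $x\mapsto\sum_{\gamma\in\Gamma_n}x(\gamma^{-1}s)\gamma$ identifies $\fs_\infty^{\Gamma^{(n)}}$ with $\Hom_\La(X,Q_n/\La_n)$, and takes norms to projections. Hence restriction induces compatible maps
$$\rho\colon\cS\to\Hom_\La(X,\cP),\qquad\cW\to\Hom_\La(X,Q_\infty),\qquad\cT\to\Hom_\La(X,\La).$$
The second is $Q_\infty$-linear. If $s\in\cS$ has image $b\in\fb$, then $\rho(s)(a)=[a,b]$ for $a\in\fa^\sharp$.

\begin{lemma}\label{l:rho}
\begin{enumerate}
\item The map $\cW\to\Hom_\La(X,Q_\infty)$ is injective, and so is $\rho_\fp$ for every $\fp$.
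\item The module $\cW\cap\Hom_\La(X,\La)$ has rank $\rank X-\delta$.
\item We have $\fa^\sharp=\{x\in X\mid w(x)=0\text{ for all }w\in\cW\}$. If $\fp$ is not simple, then $\fa^\sharp_\fp$ contains the torsion of $X_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=A(L)[p^\infty]$. The kernel of $\fs_n\to\fs_\infty$ lies in $\coh^1(\Gamma^{(n)},D)$. The groups $\coh^i(\Gamma^{(n)},D)$, $i=1,2$, are finite \cite[Lemma 4.2.3]{LLTT}, which gives the first injectivity. If $d\geq2$, these groups are killed by the annihilator of $D$. If $d=1$, then $\coh^1(\Gamma^{(n)},D)$ is a finite quotient of $D$, so it is killed by the annihilator of $D/D_{div}$. As $D$ is cofinitely generated over $\ZZ_p$, the annihilator has height at least two in both cases. It kills $\Ker\rho$, and (1) follows.

The quotient of $\cW\cap\Hom_\La(X,\La)$ by $\cT$ embeds in $\Ker\rho$. This proves (2).

An element $x\in X$ kills $(\fs_n)_{div}$ if and only if $w(x)\in\La_n$ for all $w\in\cW_n$. As $\cW_n$ is a $\QQ_p$-vector space, this means $w(x)=0$ for all such $w$. The first part of (3) follows, because $\cW\to\cW_n$ is onto. So $X/\fa^\sharp$ embeds in a product of copies of $Q_\infty$, and Lemma \ref{l:vs} gives the second part.
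\end{proof}

An isogeny $A\to A^t$ identifies the modules $X$ and $\cT$ for $A$ with those for $A^t$ after inverting $p$. In particular $\delta$ is the same for $A$ and $A^t$.

\subsection{The value of $\delta$}\label{su:delta}

\begin{lemma}\label{l:control}
If $A$ is potentially ordinary on $S$, there is $0\neq\eta\in\La$ with $\eta\Hom_\La(X,Q_\infty)\subset\cW$. In particular $\delta=0$.
\end{lemma}

\begin{proof}
Put $\mathcal H_n=\bigoplus_w\coh^1(\Gamma_w^{(n)},A(L_w))$, the sum being over the places of $K_n$. Let $\tilde\fs_n\subset\coh^1(K_n,A_{p^\infty})$ be the preimage of $\fs_\infty^{\Gamma^{(n)}}$. Then $\tilde\fs_n/\fs_n$ embeds in $\mathcal H_n$. By the Hochschild--Serre sequence, $\tilde\fs_n\to\fs_\infty^{\Gamma^{(n)}}$ has finite kernel and cokernel. Taking rational Tate modules gives
$$\Hom_\La(X,Q_n)/\cW_n\hookrightarrow V_p\mathcal H_n.$$
The places not above $S$ contribute a finite group to $\mathcal H_n$, and each place above $S$ contributes a group of $\ZZ_p$-corank at most $gd$ \cite[proof of Lemma 4.4.3]{LLTT}. For $w$ above $v\in S$, the decomposition group $\Gamma_v$ acts on the summand at $w$ through a finite $p$-group. Choose $c$ such that all elements of $p$-power order in $\mathrm{GL}_{gd}(\QQ_p)$ have order dividing $p^c$, and choose $1\neq\gamma_v\in\Gamma_v$. Then $\eta=\prod_{v\in S}(\gamma_v^{p^c}-1)$ kills $V_p\mathcal H_n$ for all $n$. The last assertion follows from Lemma \ref{l:rho}(2).
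\end{proof}

Now let $K$ be a number field, so that all $v\in S$ lie above $p$. Let $D_v=A_{p^\infty}/C_v$, with $C_v$ divisible, correspond to the largest quotient of $V_pA$ on which inertia acts through a finite group. Its corank is $r_v$. Coates and Greenberg \cite[Theorem 2.13, Propositions 4.3 and 4.8]{CG} show that, for $w$ above $v\in S$, the natural maps from $\coh^1(L_w,A_{p^\infty})$ induce an isomorphism
\begin{equation}\label{e:CG}
\coh^1(L_w,A)[p^\infty]\simeq\coh^1(L_w,D_v).
\end{equation}
The following is a standard corank count.

\begin{lemma}\label{l:delta}
If $K$ is a number field, then $\delta=\sum_{v\in S}[K_v:\QQ_p](g-r_v)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the infinite places, the places above $p$ and the places of bad reduction. Put $\coh^i=\coh^i(K_\Sigma/L,A_{p^\infty})$ and $J_v=\varinjlim_n\bigoplus_{w|v}\coh^1(K_{n,w},A)[p^\infty]$. Let $\cT^t$ be the module $\cT$ for $A^t$. The Cassels--Poitou--Tate sequence
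$$0\to\fs_\infty\to\coh^1\to\bigoplus_{v\in\Sigma}J_v\to(\cT^t)^\vee\to\coh^2\to0$$
is exact up to $\La$-cotorsion modules. The global Euler characteristic formula \cite[Proposition 4.1]{Gr06} gives $\corank\coh^1-\corank\coh^2=g[K:\QQ]$. Hence
$$\delta=g[K:\QQ]-\sum_{v\in\Sigma}\corank_\La J_v.$$
For $v\in S$, the corank of $J_v$ is $r_v[K_v:\QQ_p]$, by \eqref{e:CG} and the local Euler characteristic formula \cite[Proposition 4.2]{Gr06}. For infinite $v$ we have $2J_v=0$.

For finite $v\notin S$, the groups $\coh^i(\Gamma^{(n)}_w,A(L_w))$, $i=1,2$, are finite, because by Lang's theorem they are cohomology groups of the group of components. By Tate duality, $J_v^{\Gamma^{(n)}}$ then has $\ZZ_p$-corank $g[K_v:\QQ_p]p^{dn}$ if $v\mid p$, and $0$ otherwise. So $\corank_\La J_v$ is $g[K_v:\QQ_p]$ or $0$ respectively.
\end{proof}

\subsection{The proof of Theorem \ref{t:selmer}}

\subsubsection{The inequality}
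If $\fp$ is simple, then $\fp^\sharp=\fp$ and $p\notin\fp$, so an isogeny shows that the two invariants are equal.

Suppose that $\fp$ is not simple, and write $X_\fp=R^r\oplus Z$ with $Z$ torsion. By \eqref{e:seq}, Lemma \ref{l:rho}(1) and Proposition \ref{p:P}, the map $\rho$ induces an embedding
$$\fb_\fp\hookrightarrow\frac{(Q_{\infty,\fp})^r}{\cW_\fp+R^r}\oplus\Hom_R(Z,\cE).$$
The module $(Q_{\infty,\fp})^r/\cW_\fp$ is a $\cQ$-vector space by Lemma \ref{l:vs}. The image of $R^r$ in it is free of rank $\delta$ by Lemma \ref{l:rho}(2). So the torsion of the first summand is $\cE^\delta$, and
$$\nu_j(\fb,\fp)\leq\delta+\nu_j(X,\fp).$$
Lemma \ref{l:rho}(3), applied to $A^t$ and $\fp^\sharp$, gives $\nu_j(\fb,\fp)=\nu_j(X_p(A^t/L),\fp)$. This proves one inequality. Replacing $(A,\fp)$ by $(A^t,\fp^\sharp)$ gives the other.\qed

\subsubsection{The bound is attained}
Both sides of the inequality are multiplied by $m$ when $A$ is replaced by $A^m$. So it suffices to give an example with $\delta=1$ in which the two invariants differ. We adapt the comparison of real and $2$-adic conditions which Greenberg used to study $\mu$-invariants in \cite[\S5]{Gr99}.

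Take $p=2$, $K=\QQ$, $L$ cyclotomic and $\fp=(2)$. The number $\rank X+\nu_1(X,\fp)$ is the corank of $\fs_\infty[2]$ over $\La/2$. It equals the corank $s(A)$ of the $2$-Selmer group $\Sel_2(A/L)$. We shall find $A$ with $\delta=1$, $s(A)\geq2$ and $s(A^t)\leq1$.

Let $\Sigma=\{2,31,\infty\}$ and $\Xi=\coh^1(\QQ_\Sigma/L,\FF_2)$. Let $\Xi_0\subset\Xi$ consist of the classes unramified outside $2$ and $\infty$. It has finite index, since $L$ has finitely many places above $31$. Its elements are trivial at all odd places $w$, since $L_w$ contains the unramified $\ZZ_2$-extension. The maximal totally real pro-$2$ extension of $\QQ$ unramified outside $2$ has only one quadratic subfield, so it is procyclic and equals $L$. Hence restriction to the real places is injective on $\Xi_0$. By Weber's theorem the $K_n$ have odd narrow class number. So restriction to the place above $2$ is also injective on $\Xi_0$. Moreover the units of $K_n$ have all signatures, so $\Xi_0\simeq(\La/2)^\vee$. In particular $\Xi$ has corank one.

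Let $B=E_1\times E_2$, where
$$E_1\colon y^2=x(x-1)(x+1),\qquad E_2\colon y^2=x(x-1)(x-32).$$
It has good reduction outside $\Sigma$ and $B[2]$ is rational. Write $P_c$ and $P'_c$ for the points $(c,0)$ on $E_1$ and $E_2$. At $2$, the curve $E_1$ is potentially supersingular, since $j(E_1)=1728$. The curve $E_2$ is potentially multiplicative, since $\mathrm{ord}_2\,j(E_2)=-2$. On a Tate curve, the non-trivial point of $\boldsymbol\mu_2$ corresponds to the root of the cubic which is far from the other two. So the $2$-torsion of the subgroup $C_2$ for $B$ is
$$B_2=E_1[2]\times\langle P'_1\rangle.$$
Over $\mathbb R$, the Kummer image in $\coh^1(\mathbb R,E_i[2])=E_i[2]$ is generated by the purely imaginary half period, which corresponds to the smallest root. So the Kummer image for $B$ is
$$B_\infty=\langle P_{-1}\rangle\times\langle P'_0\rangle.$$
Let $\varphi\colon B\to A$ be the quotient by $(P_0,P'_{32})$. Lemma \ref{l:delta} gives $\delta=2-1=1$.

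We have $B[2]=B_2+\Ker\varphi$, so $\varphi(B[2])$ lies in the subgroup $C_2$ for $A$. By \eqref{e:CG}, the image of $\Xi_0\otimes B_\infty$ in $\coh^1(L,A[2])$ satisfies the Selmer condition above $2$. It also satisfies the conditions at the real and the odd places. As $\varphi$ is injective on $B_\infty$, the map $\Xi_0\otimes B_\infty\to\Sel_2(A/L)$ has finite kernel. Thus $s(A)\geq2$.

The dual isogeny maps $A^t[2]$ onto the orthogonal complement $B_*$ of $(P_0,P'_{32})$ under the Weil pairing on $B[2]$. Let $I$ be the image of $\Sel_2(A^t/L)$ in $\Xi\otimes B_*\subset\Xi\otimes B[2]$. The real conditions show that $I$ has finite image in $\Xi\otimes(B[2]/B_\infty)$. The condition \eqref{e:CG} for $B$ shows that it has finite image in $\Xi\otimes(B[2]/B_2)$, because $B[2]/B_2=D_2[2]$ and $\coh^1(L_w,D_2[2])\to\coh^1(L_w,D_2)$ has finite kernel. Now $B_\infty\cap B_2$ is generated by $(P_{-1},0)$, which is not in $B_*$. Therefore $I$ is finite. The kernel of $\Sel_2(A^t/L)\to I$ lies in the image of $\coh^1(\QQ_\Sigma/L,\Ker\varphi^t)=\Xi$. Thus $s(A^t)\leq1$.\qed

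\subsection{The Cassels--Tate system is pseudo-controlled}\label{su:pc}

\begin{proof}[{\bf Proof of Theorem \ref{t:pc}}]
By symmetry, the first assertion reduces to showing that $\fb^0_\fp=0$ for every $\fp$. If $\fp=(f_{\gamma,\zeta})$ with $\zeta$ of order $p^l$, then $\fp$ lies over the prime $(\gamma^{p^l}-1)$ of $\ZZ_p[[\Gamma^{(l)}]]$. Replacing $K$ by $K_l$ does not change $\fb^0$. So we may assume that $\fp$ is non-simple or that $f=\gamma-1$.

Decompose $\cW=\cW^0\oplus\cW^1$ according to $Q_\infty=Q^0\times Q^1$. Lemmata \ref{l:control} and \ref{l:vs} give
$$\cW^1_\fp=\Hom_R(X_\fp,Q^1_\fp).$$
Lift a given element of $\fb^0_\fp$ to $s\in\cS_\fp$, and put $\phi=\rho(s)\colon X_\fp\to\cP_\fp$. By Lemma \ref{l:kernel}, $\phi$ kills $\fa^\sharp_\fp$. Since $\rho_\fp$ is injective, we have to show that $\phi$ comes from $\cW_\fp$. We may change $\phi$ by elements of $\cW_\fp$, and these also kill $\fa^\sharp_\fp$. Let $Z$ be the torsion of $X_\fp$. It is enough to arrange that
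\begin{equation}\label{e:goal}
\tau\phi=0\quad\text{and}\quad\phi(Z)=0.
\end{equation}
Indeed, $\phi$ then maps the free module $X_\fp/Z$ to $\Ker\tau$. By Proposition \ref{p:P} it lifts to a map into $Q^1_\fp$, that is, to an element of $\cW^1_\fp$. If $\fp$ is not simple, then \eqref{e:goal} holds by Lemma \ref{l:rho}(3).

Let $f=\gamma-1$. Let $L'$ be the fixed field of $\gamma$, and denote the objects attached to $L'/K$ by primes. Then $Q'_\infty=Q^0$ and $\cP'_\fp=V$, and $X'_\fp$ is a $k$-vector space. Let $\theta\colon X\to X'$ be dual to restriction. The composites of restriction and corestriction between $K_n$ and $K'_n$ are the norm and the degree. Hence corestriction identifies $\cW^0$ with $\cW'$, and we have
$$\cW^0=\cW'\circ\theta,\qquad\tau\phi=\rho'(\mathrm{cor}\,s)\circ\theta.$$
Lemma \ref{l:control} applies to $L'/K$; if $d=1$, then $L'=K$ and its inclusion holds with $\eta=1$. It gives
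\begin{equation}\label{e:W0}
\cW^0_\fp=\Hom_k(X'_\fp,Q^0_\fp)\circ\theta.
\end{equation}
The $k$-linear map $\rho'(\mathrm{cor}\,s)\colon X'_\fp\to V$ lifts to $Q^0_\fp$. By \eqref{e:W0} we may therefore assume that $\tau\phi=0$.

Up to a unit of $R$, an element of $Z\cap\Ker\theta$ comes from some $x\in X$ with $\theta x=0$ and $f^mx=0$ for some $m$. Such an $x$ is killed by $\cW^0$. It is also killed by $\cW^1$, since $f$ is invertible in $Q^1$. So $x\in\fa^\sharp$ by Lemma \ref{l:rho}(3). It follows that $\phi|_Z$ factors through the subspace $\theta(Z)$ of $X'_\fp$. Its values then lie in $(\Ker\tau)[f]$, which is $k$ by Proposition \ref{p:P}. Extend it to a linear form $X'_\fp\to k\subset Q^0_\fp$, and subtract from $\phi$ the corresponding element of \eqref{e:W0}. This preserves $\tau\phi=0$ and achieves \eqref{e:goal}. Hence the system is pseudo-controlled.

The Cassels--Tate system is part of a \textbf{T}-system, by \cite[Theorem 4.4.4]{LLTT} and the remark following it. The idempotents $e$ and $e^t$ are adjoint for the pairing \cite[Lemma 5.1.1]{LLTT}. Thus $\{e^t\fa_U,e\fb_U\}$ is a direct summand, and it is again a pseudo-controlled \textbf{T}-system. Theorem \ref{t:main}(1) and Proposition \ref{p:crit}(1) give $(e^t\fa)^\sharp\sim e\fb$.
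\end{proof}

\end{document}
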